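\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sF}{\mathsf F}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}
\begin{document}

\title{Generic Newton polygons of cyclic $p$-power covers of curves}
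\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a wildly ramified character of the fundamental group of a curve in
characteristic $p$, the Swan conductors give a Hodge bound for the Newton polygon
of the $L$-function. This bound is rarely attained, and Kramer-Miller asked for the
polygon of a generic character. We determine it, for every $p$ and over every
ordinary curve, for characters of order $p$ with arbitrary conductors and for
characters of order $p^n$ with ramification breaks
$\delta,p\delta,\dots,p^{n-1}\delta$. Over a nonordinary curve, for order $p$ and
large conductor, we determine all the generic slopes outside small neighborhoods of
$0$ and $1$. The proofs use a separate lattice of differential forms for each
rational slope, built from a Sturmian orbit of multiplication by $p$ on the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

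Let $X$ be a smooth projective connected curve of genus $g$ over
$k=\overline{\bF}_p$, let $B\subset X$ be a set of $r\ge1$ points, and let
\[
\chi\colon\pi_1(X\setminus B)\to\overline{\bQ}_p^\times
\]
be a character of order $p^n$ with Swan conductor $d_P>0$ at each $P\in B$. After a
descent to a finite field $\bF_q$, the $L$-function of $\chi$ is a polynomial of
degree $2g-2+\sum_P(d_P+1)$. The $q$-adic valuations of its reciprocal roots are
the \emph{slopes} of $\chi$, and they form its \emph{Newton polygon}. For $p\ge3$,
Kramer-Miller \cite{KM21,KM22} proved that this polygon lies above the Hodge
polygon, whose slopes are $0$ and $1$, each $g-1+r$ times, and the numbers $i/d_P$
with $P\in B$ and $0<i<d_P$. Equality requires congruences between $p$ and the
$d_P$, and he raised the following question.

\begin{question}[{\cite[\S1]{KM21}, \cite[\S1]{KM22}}]\label{Q}
What is the Newton polygon of a generic character with prescribed order and
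ramification on a curve of genus $g$?
\end{question}

Our answer is expressed in terms of the following polygons. For an integer
$\delta\ge1$ prime to $p$, let $\tau$ be the permutation of $\{1,\dots,\delta-1\}$
with $\tau(i)\equiv pi \bmod\delta$. Set
\[
w(J)=\sum_{i\in J}\fl{\frac{pi}{\delta}}+\#(\tau(J)\setminus J)
\qquad\text{for}\quad J\subset\{1,\dots,\delta-1\},
\]
and let $\cN_\delta$ be the lower convex hull of the points
$\bigl(\#J,\,w(J)/(p-1)\bigr)$. For instance, if $p=2$, then $\cN_9$ has the slopes
$\frac13,\frac12,\frac23$ with multiplicities $3,2,3$.

\begin{thm}[Theorem \ref{ordinary}]\label{main}
Suppose that each $\delta_P=d_P/p^{n-1}$ is an integer prime to $p$, as is always
the case for $n=1$. Let $\cN$ be the polygon whose slopes are $0$ and $1$, each
$g-1+r$ times, together with, for each $P\in B$,
\[
\frac{m+\lambda}{p^{n-1}}\quad(0\le m<p^{n-1},\ \lambda\in\cN_{\delta_P})
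\qquad\text{and}\qquad
\frac{m}{p^{n-1}}\quad(0<m<p^{n-1}).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $X$ and every $\chi$, the Newton polygon of $\chi$ lies on or above
$\cN$.
\item If $X$ is ordinary, then the Newton polygon of a generic $\chi$ equals $\cN$.
\end{enumerate}
\end{thm}

The hypothesis says that the upper ramification breaks at $P$ are
$\delta_P,p\delta_P,\dots,p^{n-1}\delta_P$, as in the $\bZ_p$-towers studied in
\cite{DWX16}. It passes to the powers of $\chi$, so the theorem gives the Newton
polygons of all the curves in a generic $\bZ/p^n\bZ$-tower of this type. For
$n\ge2$ and other breaks we prove a lower bound (Theorem \ref{bound}), but we do
not determine the generic polygon.

The proof treats one rational slope at a time. To each slope we attach a periodic
orbit of multiplication by $p$ on $\mathbb R/\bZ$, and we use its counting function
to prescribe how fast the polar coefficients of a $p$-adic differential form
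decay. The resulting lattice gives a Hodge bound, and $\cN$ is the upper envelope
of these bounds. Equality in one of them amounts to the finiteness of the solution
set of a system of additive equations, which we check by perturbing a monomial to
first order.

Earlier results on Question \ref{Q} concern large $p$ or the start of the polygon.
On the affine line, the generic polygon for order $p$ was found by Zhu \cite{Zhu03}
for large $p$ and by Blache and F\'erard \cite{BF07} for $p\ge3d$. Liu, Liu, and
Niu \cite{LLN16} treated order $p^n$, again for $p$ large compared to the degree.
For small $p$, the first slope and, in some cases, the first vertex were found by
Scholten and Zhu \cite{SZ02} and by Blache \cite{Bla09,Bla12}; see also the
introduction of \cite{Bla26}. Over an ordinary curve of any genus, Booher and Pries
\cite{BP20} constructed $\bZ/p\bZ$-covers with low polygons, which attain the Hodge
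bound when $p\equiv1\bmod d_P$ for all $P$. Kramer-Miller and Upton \cite{KMU21}
showed that over such a curve the contact between the Newton and the Hodge polygons
is a local matter.

\subsection{Nonordinary curves}
If $X$ is not ordinary, then the Deuring--Shafarevich formula shows that $\chi$ has
fewer zero slopes than $\cN$, and Kramer-Miller \cite[\S1]{KM21} asked what should
replace them. For large conductors the discrepancy is confined to the two ends of
the polygon. We prove in Theorem \ref{nonordinary} that if $n=1$,
$0<s<\frac12$, and
\[
d_P\ge 6g\,p^{5+1/s}\qquad\text{for some}\quad P\in B,
\]
then, for \emph{every} $X$, a generic $\chi$ has the same slopes in $(s,1-s)$ as
$\cN$, with the same multiplicities.

\subsection{Large conductors}
The Hodge slopes become uniformly distributed as the conductor grows, but for fixed
$p$ the generic slopes do not. By Theorem \ref{limit}, as $\delta\to\infty$ the
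slopes of $\cN_\delta$ become equidistributed for a purely atomic measure. It gives
a rational $\lambda\in(0,1)$ the mass
\begin{equation}\label{mass}
\Bigl(1-\frac1p\Bigr)^2\frac{b\,p^b}{(p^b-1)^2},
\qquad\text{where $b$ is the denominator of $(p-1)\lambda$.}
\end{equation}
For $p=2$, for example, the masses of $\frac12$ and $\frac13$ are $\frac29$ and
$\frac6{49}$.

\subsection{Notation and conventions}\label{conv}
We identify a polygon $\cP$ with its multiset of slopes, write $x_+=\max(x,0)$,
and set
\[
\textstyle E_\cP(s)=\sum_{\lambda\in\cP}(s-\lambda)_+ .
\]
We write $E_\chi$ for this function of the Newton polygon of $\chi$. The slopes of
$\chi$ lie in $[0,1]$ and are symmetric under $\lambda\mapsto1-\lambda$, by duality
and because $\chi^{-1}$ is conjugate to $\chi$ over $\bQ_p$. For polygons with the
same endpoints and with slopes in $[0,1]$, the polygon $\cP$ lies on or above
$\cP'$ if and only if $E_\cP\le E_{\cP'}$ on $[0,1]$. In that case, by convexity,
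equality at one interior point of an interval on which $E_{\cP'}$ is affine implies
equality on that interval. Thus \emph{equality need only be tested at finitely many
points}, which depend only on $\cP'$ and may be taken from any dense set.

We set $\delta_P=d_P/p^{n-1}\in\bQ$, fix a primitive $p^n$-th root of unity
$\zeta$, and fix a $z\in k(X)$ with a simple zero at every $P\in B$. By
Artin--Schreier--Witt theory (see \cite{KW18}), the restriction of $\chi$ to the
local field $k(\!(z)\!)$ at $P$ is given by a Witt vector
\begin{equation}\label{witt}
\sum_{0\le\rho<n}\ \sum_{1\le l\le p^\rho\delta_P}
p^\rho\,[c_{P,\rho,l}\,z^{-l}]\ \in\ W_n\bigl(k(\!(z)\!)\bigr),
\qquad c_{P,\rho,l}\in k .
\end{equation}
We call the $c_{P,\rho,l}$ \emph{coordinates} of $\chi$; they need not be unique.
If the $\delta_P$ are integers prime to $p$, then \eqref{witt} has Swan conductor
$d_P$ exactly when $c_{P,0,\delta_P}\neq0$. Every collection of local characters
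comes from a global one because
$H^2_{\mathrm{\acute et}}(X,\bZ/p^n\bZ)=0$. A property holds for a \emph{generic}
$\chi$ if it holds for all $\chi$ that have coordinates in some dense open subset
of the affine space of the $c_{P,\rho,l}$.

\section{Sturmian weights}\label{weights}

In this section we construct the weights that define our lattices, and in
Proposition \ref{legendre} we relate them to $\cN_\delta$.

\subsection{The functions $V$ and $h$}\label{Vdef}
Fix a rational number $t=a/b>0$ in lowest terms. For $m\in\bZ$, set
\[
\eta_m=(p-1)\sum_{l\ge1}p^{-l-1}\fl{\frac{m+la}{b}}
\qquad\text{and}\qquad
y_m=\eta_m+\frac{p-1}{p}\fl{\frac mb}.
\]
The sequence $(\eta_m)$ is strictly increasing because $\gcd(a,b)=1$, and the
definitions give
\begin{equation}\label{eta}
\eta_{m+b}=\eta_m+\tfrac1p,\qquad y_{m+b}=y_m+1,\qquad p\,\eta_m=y_{m+a}.
\end{equation}
In particular, $(y_m)$ is the subsequence formed by the $\eta_m$ with
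$p\mid\fl{m/b}$. Modulo $1$, the $y_m$ form a periodic orbit on which
multiplication by $p$ preserves the cyclic order. Such \emph{Sturmian} orbits are
classical, see \cite{Gol92,BS94}; we will need only \eqref{eta}. For real $x$, set
\[
V(x)=\tfrac1b\,\#\{m : 0<y_m\le x\}\qquad\text{and}\qquad h(x)=V(px)-V(x).
\]
The function $V$ is nondecreasing and vanishes for $x\le0$. For $x\ge0$ we have
\[
V(x+1)=V(x)+1\qquad\text{and}\qquad h(x+1)=h(x)+p-1 .
\]

\begin{lemma}\label{hlemma}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $[0,\infty)$, the function $h$ is a step function that increases by
$\frac1b$ at each $\eta_m$ that is not among the $y_{m'}$. It takes the value $t$
exactly on $[\eta_{-1},\eta_b)$.
\item If $t<p-1$, then $0<\eta_{-1}<\eta_b<1$, and we have $V=0$ on
$(-\infty,\eta_{-1}]$ and $V=1$ on $[\eta_b,1]$.
\item The function $V$ does not change when $t$ is replaced by $t+p-1$.
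\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $\eta_{-1}$ are nonnegative and not all zero, so $\eta_{-1}>0$. For
$x\ge0$, \eqref{eta} gives
\[
b\,h(x)=a+\max\{m:\eta_m\le x\}-\max\{m:y_m\le x\}.
\]
The two maxima agree on $[\eta_{-1},\eta_b)$, and neither $\eta_{-1}$ nor $\eta_b$
is among the $y_m$. This proves (a).

We have $(p-1)\sum_{l\ge1}p^{-l-1}\,l(p-1)=1$. Hence replacing $t$ by $t+p-1$ adds
$1$ to every $y_m$, which proves (c). If $t<p-1$, then $\fl{lt}+1\le l(p-1)$,
strictly for large $l$, so $\eta_b<1$. The $y_m$ in $[0,1]$ are then exactly
$\eta_0,\dots,\eta_{b-1}$, and (b) follows.
\end{proof}

\subsection{Low, middle, and high indices}
Given a real $\delta>0$, we call an integer $i\ge1$ \emph{low}, \emph{middle}, or
\emph{high} according as $h(i/\delta)$ is less than, equal to, or greater than $t$.
These three sets are consecutive intervals, and the first two are finite. We set
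\[
\textstyle\Phi_\delta(t)=\sum_{i\ge1}\bigl(t-h(i/\delta)\bigr)_+ ,
\]
where $h$ is the function attached to $t$.

\begin{prop}\label{legendre}
Let $\delta\ge1$ be an integer prime to $p$. The slopes of $\cN_\delta$ lie in
$[0,1]$ and are symmetric under $\lambda\mapsto1-\lambda$. Let $\cN_\delta^\infty$
be the multiset formed by the $m+\lambda$ with $m\in\bZ_{\ge0}$ and
$\lambda\in\cN_\delta$, and by the positive integers. If $t\notin(p-1)\bZ$, then
\[
\textstyle\Phi_\delta(t)=\sum_{\lambda\in\cN_\delta^\infty}
\bigl(t-(p-1)\lambda\bigr)_+ .
\]
\end{prop}

\begin{proof}
The involution $J\mapsto\{\delta-i: i\notin J\}$ adds
$(p-1)(\frac{\delta-1}2-\#J)$ to $w(J)$. This gives the symmetry, and the slopes
are nonnegative because $w\ge0$.

Suppose that $t<p-1$, so that every $i\ge\delta$ is high. We have
$V(pi/\delta)=\fl{pi/\delta}+V(\tau(i)/\delta)$ for $0<i<\delta$, and $0\le V\le1$
on $[0,1]$. Therefore
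\begin{equation}\label{sumh}
\sum_{i\in J}h(i/\delta)=\sum_{i\in J}\fl{\frac{pi}\delta}
+\sum_{j\in\tau(J)\setminus J}V(j/\delta)
-\sum_{j\in J\setminus\tau(J)}V(j/\delta)\ \le\ w(J),
\end{equation}
so $t\,\#J-w(J)\le\Phi_\delta(t)$ for every $J$. Let $I$ be the smallest set that
contains the low indices and contains $\tau(i)$ whenever $i\in I$ and $\tau(i)$ is
middle. The elements of $\tau(I)\setminus I$ are high and those of
$I\setminus\tau(I)$ are low. By Lemma \ref{hlemma}~(b), \eqref{sumh} is therefore
an equality for $J=I$. Since $I$ contains all the low indices and no high one,
\[
\textstyle\Phi_\delta(t)=t\,\#I-w(I)=\max_J\bigl(t\,\#J-w(J)\bigr)
=\sum_{\lambda\in\cN_\delta}\bigl(t-(p-1)\lambda\bigr)_+ .
\]

In general, write $t=t_0+m_0(p-1)$ with $0<t_0<p-1$ and use Lemma
\ref{hlemma}~(c). The index $i=m\delta$ contributes $(t-m(p-1))_+$ to
$\Phi_\delta(t)$. The indices $m\delta<i<(m+1)\delta$ together contribute $0$ if
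$m>m_0$, and $\Phi_\delta(t_0)$ if $m=m_0$. If $m<m_0$, they contribute
$(\delta-1)(t-m(p-1))-w(\{1,\dots,\delta-1\})$, because \eqref{sumh} is an equality
for the full set. In all three cases this is
$\sum_{\lambda\in\cN_\delta}(t-(p-1)(m+\lambda))_+$.
\end{proof}

The limiting distribution of the slopes follows from this description.

\begin{thm}\label{limit}
As $\delta\to\infty$ through integers prime to $p$, the uniform probability measure
on the multiset $\cN_\delta$ converges weakly to the measure $\mu$ on
$\bQ\cap(0,1)$ with the masses \eqref{mass}.
\end{thm}

\begin{proof}
Let $t<p-1$. Since $h(0)=0$, Lemma \ref{hlemma} shows that
$(t-h(x))_+=\frac1b\,\#\{1\le m\le a: x<\eta_{-m}\}$ for $x\ge0$. Hence
$\Phi_\delta(t)/\delta$ tends to
\[
\frac1b\sum_{m=1}^a\eta_{-m}
=(p-1)\sum_{l\ge1}p^{-l-1}\int_{(l-1)t}^{lt}\fl x\,dx
=\Bigl(1-\frac1p\Bigr)^2\sum_{l,j\ge1}l\,p^{-l}\Bigl(t-\frac jl\Bigr)_+ .
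\]
Collecting the terms with a given value of $j/l$, we see that this is
$\int(t-(p-1)\lambda)_+\,d\mu(\lambda)$. The total mass of $\mu$ is
$(1-\frac1p)^2\sum_l l\,p^{-l}(l(p-1)-1)=1$. The constants and the functions
$\lambda\mapsto(s-\lambda)_+$ with $s\in\bQ\cap(0,1)$ span a dense subspace of
$C([0,1])$, so Proposition \ref{legendre} gives the claim.
\end{proof}

\section{A Hodge bound for each slope}\label{hodge}

We now prove Theorem \ref{bound}, which bounds $E_\chi$ for an arbitrary $X$ and an
arbitrary $\chi$ of order $p^n$ and gives a criterion for equality.

\subsection{Coefficients}\label{coeff}
Let $\AH(x)=\sum_m\epsilon_mx^m\in\bZ_p[\![x]\!]$ be the Artin--Hasse exponential,
so that $\epsilon_m=1/m!$ for $m<p$. For $0\le\rho<n$, let $\pi_\rho$ be the
element of the maximal ideal of $\bZ_p[\zeta]$ with
$\AH(\pi_\rho)=\zeta^{p^\rho}$. We put $\pi=\pi_0$ and normalize the valuation by
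$v(\pi)=1$. Then
\[
v(\pi_\rho)=p^\rho\qquad\text{and}\qquad v(p)=e,\quad\text{where }e=p^{n-1}(p-1).
\]
We keep the notation of \S\ref{Vdef}. For $q=p^\nu$, we set
$R=\bZ_q[\zeta,\pi^{1/b}]$ and let $\sigma$ be the Frobenius automorphism of $R$
that fixes $\zeta$ and $\pi^{1/b}$.

\begin{lemma}\label{matrix}
Let $A=(A_{\alpha\beta})$ be a matrix over $R$ with a countable index set. Suppose
that $A$ becomes completely continuous after conjugation by a diagonal matrix over
$R[1/p]$ that is fixed by $\sigma$, and write
\[
C(T)=\det\bigl(1-TA^{\sigma^{\nu-1}}\cdots A^\sigma A\bigr)
=\textstyle\prod_m(1-\vartheta_mT).
\]
Suppose also that the row $\alpha$ of $A$ is divisible by $\pi^{h_\alpha}$, where
$h_\alpha\in\frac1b\bZ$ and the set $S=\{\alpha:h_\alpha\le t\}$ is finite. Then
\[
\textstyle\sum_m\bigl(t-v(\vartheta_m)/\nu\bigr)_+\ \le\
\sum_\alpha(t-h_\alpha)_+ .
\]
Let $\bar A_{\alpha\beta}\in\bF_q$ be the reduction of
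$\pi^{-h_\alpha}A_{\alpha\beta}$. Equality holds if and only if the system
\begin{equation}\label{abstract}
\sum_{\beta\in S}\bar A_{\alpha\beta}\,x_\beta=
\begin{cases}0&\text{if }h_\alpha<t,\\ x_\alpha^p&\text{if }h_\alpha=t\end{cases}
\qquad(\alpha\in S)
\end{equation}
has finitely many solutions in $k^S$.
\end{lemma}

\begin{proof}
Put $H=\sum_\alpha(t-h_\alpha)_+$. The least valuation of a coefficient of
$C(\pi^{-\nu t}Y)$ is $-\sum_m(\nu t-v(\vartheta_m))_+$. So we need to show that
$\pi^{\nu H}C(\pi^{-\nu t}Y)$ is integral and to decide when its reduction is
nonzero.

The series $C$ is the coefficientwise limit of the polynomials attached in the same
way to the finite principal submatrices of $A$ whose index sets contain $S$. For
such a submatrix, $C(\pi^{-\nu t}Y)$ is the determinant of the block cyclic system
of linear forms
\[
x^{(m+1)}-\pi^{-t}A^{\sigma^m}x^{(m)}\quad(0\le m<\nu-1),
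\qquad x^{(0)}-Y\pi^{-t}A^{\sigma^{\nu-1}}x^{(\nu-1)} .
\]
Multiply the row $\alpha$ of each block by $\pi^{(t-h_\alpha)_+}$. The system
becomes integral, and its rows outside $S$ reduce to rows of the identity matrix.
Thus $\pi^{\nu H}C(\pi^{-\nu t}Y)$ is integral, and its reduction $\Delta(Y)$ does
not depend on the submatrix. Up to a sign and a power of $Y$, it is the determinant
of the system
\begin{equation}\label{cyclic}
\bar A^{\sigma^m}x^{(m)}-Dx^{(m+1)}\quad(0\le m<\nu),
\qquad x^{(\nu)}=Y^{-1}x^{(0)},
\end{equation}
in vectors indexed by $S$, where $D$ is the projection onto the coordinates with
$h_\alpha=t$. These conclusions pass to the limit.

Let $\bF_q\{\sF\}=\operatorname{End}(\bG_a)$, with $\sF$ the Frobenius. The
solutions of \eqref{abstract} form the kernel of the endomorphism $\bar A-D\sF$ of
$\bG_a^S$. The ring $\bF_q\{\sF^{\pm1}\}$ is a free right module over the
commutative ring $\bF_q[\sF^{\pm\nu}]$, with basis $(\sF^{-m})_{0\le m<\nu}$. In
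this basis, left multiplication by $\bar A-D\sF$ is \eqref{cyclic} with
$Y=\sF^{-\nu}$. Hence $\Delta\neq0$ if and only if $\bar A-D\sF$ kills no nonzero
element of $\Hom(\bG_a,\bG_a^S)$. This holds if and only if its kernel is finite,
because a positive dimensional subgroup of $\bG_a^S$ over a perfect field contains
a copy of $\bG_a$.
\end{proof}

\subsection{The trace formula}\label{trace}
Let $\Sigma\supset B$ be the set of zeros, poles, and ramification points of $z$,
and put $U=X\setminus\Sigma$. At each $Q\in\Sigma$ fix a uniformizer $u_Q$, with
$u_P=z$ for $P\in B$. Choose $q$ so large that these data, $\chi$, and coordinates
of $\chi$ are defined over $\bF_q$. After enlarging $q$, the local character is
trivial at each $Q\in\Sigma\setminus B$ and is given by \eqref{witt} at each
$P\in B$. We use the following standard facts, which hold for every $p$. They are
also the starting point of \cite{KM21,KM22,KMU21}, from which we take the idea of
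estimating Frobenius through the polar parts of forms in local bases.

\begin{enumerate}[label=(\arabic*)]
\item Let $\cA$ be the Monsky--Washnitzer algebra of $U$ over $\bZ_q$ (see
\cite{vdP86}), and lift $z$ to $\cA$. There is a Frobenius lift $\varphi$ of $\cA$
with $\varphi(z)=z^p$. It extends to the ring of overconvergent Laurent series in a
lift $u$ of $u_Q$, with $\varphi(u)\equiv u^p\bmod p$. At $P\in B$ we take $u=z$,
so that $\varphi(u)=u^p$. An element of the $p$-adic completion of $\cA$ lies in
$\cA$ if and only if its expansions at all $Q\in\Sigma$ are overconvergent.

\item The character $\chi$ corresponds to a unit-root $\varphi$-module $\cM$ of
rank $1$ over $\cA[\zeta]$, with $\cM/\pi=\mathcal O(U)$. Over the overconvergent
Laurent series at $Q$, it has a basis $e_Q\equiv1\bmod\pi$ with
$\varphi(e_Q)=F_Qe_Q$. Here $F_Q=1$ for $Q\notin B$, and
\[
\textstyle F_P=\prod_{\rho,l}\AH\bigl(\pi_\rho\,[c_{P,\rho,l}]\,u^{-l}\bigr)
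=\sum_{N\ge0}F_{P,N}\,u^{-N}\qquad\text{for }P\in B .
\]
See \cite{LW09} for this splitting function and \cite{Tsu96} for the
overconvergence of the basis.

\item Put $\Omega=\cM^\vee\otimes\Omega^1_\cA$, with scalars extended to $R$. The
trace of $\varphi$ is a $\sigma^{-1}$-linear operator $\psi$ on $\Omega$ that lifts
the Cartier operator $\cC$ and satisfies
$\sigma(\Res_Q\langle f,\psi\omega\rangle)=\Res_Q\langle\varphi f,\omega\rangle$
for local sections $f$ of $\cM$. Since $dz/z$ is a basis of $\Omega^1_\cA$,
Monsky's trace formula (\cite{Mon71}, see also \cite[Appendix]{Wan00}) reads
\[
L(U,\chi,T)=C(T)/C(qT),\qquad\text{where}\quad
C(T)=\det\bigl(1-T\psi^\nu\mid\Omega[1/p]\bigr).
\]
\end{enumerate}
Thus the $q$-adic slopes less than $1$ of $C$ are those of $\chi$, together with
$\#(\Sigma\setminus B)$ zeros.

\subsection{The reduced system}\label{system}
For $P\in B$ and $j\in\bZ$, set $W_P(j)=V(j/\delta_P)$. In \eqref{witt} we have
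$l\le v(\pi_\rho)\,\delta_P$. Hence each monomial that contributes to $F_{P,N}$ has
an integer valuation that is at least $N/\delta_P$. Since $V$ is nondecreasing and
$V(x+1)\le V(x)+1$,
\begin{equation}\label{growth}
v(F_{P,\,pi-j})+W_P(j)\ \ge\ W_P(pi)\qquad\text{for } i\ge1 \text{ and } j\in\bZ,
\end{equation}
where $F_{P,N}=0$ for $N<0$. Let $\gamma^P_{ij}$ be the reduction of
$\pi^{W_P(j)-W_P(pi)}F_{P,\,pi-j}$. It is a polynomial in the $c_{P,\rho,l}$.

For $\omega\in H^0(U,\Omega^1)$, let $\omega_{Q,j}$ be the coefficient of
$u_Q^{-j}\,du_Q/u_Q$ in $\omega$. Choose $g-1+\#\Sigma$ of the functionals
$\omega_{Q,j}$ with $j\le0$ that together give an isomorphism on
$H^0(X,\Omega^1(\Sigma))$, and denote this collection by $\ell$. The choice does
not depend on $\chi$.

The \emph{reduced system} has as unknowns the elements $x_{P,j}\in k$, for $P\in B$
and $j$ low or middle with respect to $\delta_P$, and a form
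$\omega\in H^0(U,\Omega^1)$ whose coefficients with $j\ge1$ are
\[
\omega_{Q,j}=\begin{cases}
x_{Q,j}&\text{if $Q\in B$, $j$ is not high, and $W_Q(j)=0$,}\\
0&\text{otherwise.}\end{cases}
\]
We put $x_{P,j}=\omega_{P,j}$ for $j\le0$, and $x_{P,j}=0$ for high $j$. The
equations are $\ell(\cC\omega)=0$ and, for each $P\in B$,
\begin{equation}\label{rows}
\sum_{j}\gamma^P_{ij}\,x_{P,j}=
\begin{cases}0&\text{for $i$ low,}\\ x_{P,i}^p&\text{for $i$ middle.}\end{cases}
\end{equation}

\begin{thm}\label{bound}
Let $X$ be arbitrary and let $\chi$ have order $p^n$ and arbitrary Swan conductors
$d_P>0$. For $s\in\bQ\cap(0,1)$ and $t=es$,
\[
\textstyle E_\chi(s)\ \le\ (g-1+r)\,s+\frac1e\sum_{P\in B}\Phi_{\delta_P}(t),
\]
with equality if and only if the reduced system has finitely many solutions.
\end{thm}

\begin{proof}
For $\omega$ in the $p$-adic completion $\widehat\Omega$, set
$\omega_{Q,j}=\Res_Q\langle u^je_Q,\omega\rangle$. This lifts the functionals of
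\S\ref{system}, and in particular it lifts $\ell$. Since
$H^1(X,\Omega^1(\Sigma))=0$, the functionals $\ell$ and
$(\omega_{Q,j})_{Q\in\Sigma,\,j\ge1}$ are the coordinates for a basis of
$H^0(U,\Omega^1)$. Their lifts are therefore the coordinates for an orthonormal
basis of $\widehat\Omega$.

For $\varepsilon>0$, the forms in $\widehat\Omega[1/p]$ with
$v(\omega_{Q,j})-\varepsilon j\to\infty$ as $j\to\infty$ make up a Banach space
$\Omega_\varepsilon$. By \S\ref{trace}~(1), the union of these spaces is
$\Omega[1/p]$. We have
\begin{equation}\label{adjoint}
\sigma\bigl((\psi\omega)_{Q,i}\bigr)
=\Res_Q\langle\varphi(u)^iF_Qe_Q,\omega\rangle .
\end{equation}
The series $\varphi(u)/u^p$ and $F_Q$ are overconvergent and congruent to $1$
modulo $\pi$. For small $\varepsilon$, it follows that $\psi$ maps
$\Omega_\varepsilon$ continuously to $\Omega_{\varepsilon'}$ for every
$\varepsilon'<p\varepsilon$. Thus $\psi$ is completely continuous on
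$\Omega_\varepsilon$, and the Fredholm determinant of $\psi^\nu$ there is
independent of $\varepsilon$ and equals $C(T)$.

We now rescale the coordinates to
\[
\ell,\qquad \pi^{-W_P(j)}\omega_{P,j}\quad(P\in B,\ j\ge1),\qquad
\omega_{Q,j}/j\quad(Q\in\Sigma\setminus B,\ j\ge1).
\]
Denote these by $\xi_\alpha$, and define $A$ by
$\sigma(\xi_\alpha(\psi\omega))=\sum_\beta A_{\alpha\beta}\,\xi_\beta(\omega)$.
Then $\psi^\nu$ has the matrix $A^{\sigma^{\nu-1}}\cdots A$. To estimate the rows
of $A$, let $\omega$ be a vector of the rescaled basis. It lies in
$\widehat\Omega$, so all its coefficients are integral, including those with
$j\le0$.
\begin{itemize}
\item The rows of $\ell$ are integral, because $\psi$ preserves $\widehat\Omega$.

\item For $P\in B$, \eqref{adjoint} reads
$\sigma((\psi\omega)_{P,i})=\sum_jF_{P,\,pi-j}\,\omega_{P,j}$. By \eqref{growth},
the row $(P,i)$ is divisible by $\pi^{h(i/\delta_P)}$.

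\item For $Q\notin B$, we have $\varphi(u)=u^p(1+pf)$ with $f$ integral, so
$\varphi(u)^i\equiv u^{pi}\bmod pi$. Thus \eqref{adjoint} gives
\[
\sigma\Bigl(\frac{(\psi\omega)_{Q,i}}{i}\Bigr)\ \in\
p\cdot\frac{\omega_{Q,pi}}{pi}+pR .
\]
So the row $(Q,i)$ is divisible by $p$, and $v(p)=e>t$.
\end{itemize}
Lemma \ref{matrix} now gives
\[
\textstyle e\,E_\chi(s)+\#(\Sigma\setminus B)\,t\ \le\
(g-1+\#\Sigma)\,t+\sum_{P\in B}\Phi_{\delta_P}(t),
\]
which is the asserted inequality. The system \eqref{abstract} for $A$ is the
reduced system, with the equations $\ell(\cC\omega)=0$ raised to the $p$-th power.
\end{proof}

\section{The generic Newton polygon}\label{sharp}

It remains to show that the reduced system generically has finitely many solutions.
We first treat a local version of it, and then reduce to that version by a
degeneration. Throughout this section the $\delta_P$ are integers prime to $p$.

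\subsection{The local system}\label{local}
The solutions of each system below form the kernel of a homomorphism of vector
groups that depends polynomially on parameters. The dimension of such a kernel is
upper semicontinuous, so \emph{finiteness is an open condition on the parameters}.
It therefore suffices to find one good value of the parameters, possibly in an
extension field of $k$.

We take $c_{P,\rho,l}=0$ for $\rho>0$. Fix $P$, drop it from the notation, and
write $c_l=c_{P,0,l}$. Then
\begin{equation}\label{gamma}
\gamma_{ij}=\sum\ \prod_{l=1}^\delta\epsilon_{m_l}c_l^{m_l},
\end{equation}
where the sum is over the $m_l\in\bZ_{\ge0}$ with $\sum l\,m_l=pi-j$ and
$\sum m_l=W(pi)-W(j)$. Let $\sL$ and $\sM$ be the sets of low and middle indices.
For $\sL'\subset\sL$ and a finite set $\sL''\subset\bZ$ disjoint from $\sM$, the
\emph{local system} $\Theta(\sL',\sL'')$ consists of the equations \eqref{rows} for
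$i\in\sL'\cup\sM$ in the unknowns $x_j$ with $j\in\sL''\cup\sM$. All the other
$x_j$ are set to $0$. Case (ii) of the next lemma is needed only for nonordinary
curves.

\begin{lemma}\label{key}
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t<p-1$ and $\sL'=\sL''=\sL$; or
\item $t\le\frac{p-1}2$, $g\ge1$, $\#\sL\ge5gp^4$, $\sL'=\sL\cap[g,\infty)$, and
$\sL''\subset(-pg,\infty)$ has the same size as $\sL'$ and agrees with $\sL$ on
$[pg,\infty)$.
\end{enumerate}
Then $\Theta(\sL',\sL'')$ has finitely many solutions for generic
$(c_1,\dots,c_\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{hlemma}~(b), $W$ vanishes on $\sL''$, and for $i\in\sL\cup\sM$ we
have $W(pi)\le t+1<p$. Thus $\gamma_{ij}=0$ unless $\kappa=W(pi)-W(j)$ is a
nonnegative integer, in which case $\gamma_{ij}$ is the coefficient of $x^{pi-j}$
in $(\sum_lc_lx^l)^\kappa/\kappa!$. In case (ii) we have $pg\le\delta/6$. We also
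have $\eta_b=\eta_0+\frac1p\le\frac56$, since $\eta_0\le\frac12$ for odd $p$ and
$\eta_0\le\frac13$ for $p=2$. So in both cases the elements of $\sL''\cup\sM$ are
pairwise incongruent modulo $\delta$.

\emph{Step 1: the system near a monomial.}
Call $j\in\sL''\cup\sM$ the \emph{partner} of $i\in\sL'\cup\sM$ if
$j\equiv pi\bmod\delta$. Then either $j=\tau(i)$, or $j=\tau(i)-\delta$ with
$\tau(i)$ high. In both cases $pi-j=\kappa\delta$, so
$\gamma_{ij}=c_\delta^\kappa/\kappa!$. If $j$ is not the partner of $i$, then
$\gamma_{ij}$ lies in the ideal $\mathfrak c=(c_1,\dots,c_{\delta-1})$.

Let $I$ be the smallest set that contains $\sL'$ and contains $\tau(i)$ whenever
$i\in I$ and $\tau(i)\in\sM$. Let $I'\subset I$ be the set of elements without a
partner, and let $K\subset\sL''$ be the set of elements that are not partners of
elements of $I$. Taking partners is a bijection from $I\setminus I'$ onto
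$(I\cap\sM)\cup(\sL''\setminus K)$, so $\#I'=\#K$.

For $i\in I'$, either $\tau(i)$ is high, or we are in case (ii) and
$\tau(i)<pg\le pi$. Either way, $\kappa=W(pi)$ is a positive integer. Set
$m_i=pi-(\kappa-1)\delta$, which equals $\tau(i)$ or $\tau(i)+\delta$,
respectively. The $m_i$ are distinct and exceed every element of $\sL''$. For
$j\in\sL''$ we have $m_i-j\neq\delta$ and
\begin{equation}\label{linear}
\gamma_{ij}\equiv\frac{c_\delta^{\kappa-1}\,c_{m_i-j}}{(\kappa-1)!}
\bmod\mathfrak c^2,\qquad\text{where $c_l=0$ for $l>\delta$.}
\end{equation}

\emph{Step 2: the polynomial $\det(c_{m_i-j})_{i\in I',\,j\in K}$ is nonzero.}
Match the $m_i$ with the elements of $K$ in increasing order. This is the unique
matching that minimizes $\sum(m_i-j)^2$, so no other matching gives the same
monomial. It suffices to check that $m_i-j<\delta$ for each matched pair. In case
(i) this is clear.

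In case (ii), let $j\ge pg$ be low with $j\equiv\delta\bmod p^3$. Then
$\tau^{-l}(j)=\delta-(\delta-j)/p^l$ for $l=1,2,3$. None of these three indices is
low, because $\eta_{-1}=\eta_{b-1}-\frac1p<1-\frac1p$. The third is high, because
it exceeds $\frac78\delta$. Hence $\tau^{-1}(j)\notin I$, and so $j\in K$. This
shows that $\#K\ge4pg$. Now suppose that a matched pair has $m_i-j\ge\delta$. All
the $m_i$ are less than $\delta+pg$ and all the elements of $K$ exceed $-pg$, so
$j<pg$ and $m_i>\delta-pg$. Then fewer than $2pg$ pairs come at or before this one,
and fewer than $2pg$ come at or after it, a contradiction.

\emph{Step 3: finiteness.}
Choose $\beta_1,\dots,\beta_{\delta-1}\in k$ at which the determinant of Step 2
does not vanish. Work over an algebraic closure of $k(\!(\varpi)\!)$, with the
valuation $v'$ normalized by $v'(\varpi)=2$, and take
\[
c_\delta=1,\qquad c_l=\varpi\beta_l\quad(l<\delta).
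\]
Suppose that there are infinitely many solutions. They include the values of a
nonconstant polynomial map from $\bG_a$ that sends $0$ to $0$. The Gauss valuation
of this map on a disc about $0$ takes every rational value as the radius varies, so
there is a solution with $\min_jv'(x_j)=-1$.

The left side of the $i$-th equation is a unit times the unknown indexed by the
partner of $i$, if there is one, plus terms of valuation at least $1$. Hence
$v'(x_i)\ge-1/p$ for $i\in\sM$. Moreover, induction along the construction of $I$
shows that for $i\in I$ the right side has valuation at least $p$, and the unknown
indexed by the partner of $i$ has valuation at least $1$. Thus $v'(x_j)=-1$ is
possible only for $j\in K$. For $i\in I'$, the $i$-th equation and \eqref{linear}
now give
\[
\textstyle v'\bigl(\sum_{j\in K}\beta_{m_i-j}\,x_j\bigr)>-1,
\qquad\text{where $\beta_l=0$ for $l>\delta$.}
\]
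The matrix $(\beta_{m_i-j})$ is invertible over $k$, so $v'(x_j)>-1$ for all
$j\in K$ as well. This is a contradiction.
\end{proof}

For $n\ge2$ we also need $t>p-1$. We deduce this range from the case of order $p$,
in the spirit of the rigidity argument of Liu and Wan \cite{LW09}.

\begin{lemma}\label{allt}
For generic $(c_1,\dots,c_\delta)$, the system $\Theta(\sL,\sL)$ has finitely many
solutions for every positive rational $t\notin(p-1)\bZ$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, the system does not depend on $n$, so we take $n=1$. Let
$f=\sum_lc_lx^l\in\bF_q[x]$ with $c_\delta\ne0$, and let $L(f,T)$ be the
$L$-function of the exponential sums of $f$ on the affine line. For every $t>0$,
the matrix $(\pi^{W(j)-W(i)}F_{pi-j})_{i,j\ge1}$ satisfies the hypotheses of Lemma
\ref{matrix} with $h_i=h(i/\delta)$, and its system \eqref{abstract} is
$\Theta(\sL,\sL)$. Its series $C(T)$ does not depend on $t$, and Dwork's trace
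formula gives
\[
L(f,T)=\frac{C(T)}{(1-qT)\,C(qT)},\qquad\text{that is,}\qquad
C(T)=\prod_{m\ge0}L(f,q^mT)\,(1-q^{m+1}T).
\]
By Lemma \ref{matrix} and Proposition \ref{legendre}, the Newton polygon of
$L(f,T)$ lies on or above $\cN_\delta$. By Lemma \ref{key}~(i), applied to finitely
many $t<p-1$ (see \S\ref{conv}), it equals $\cN_\delta$ for generic $f$. For such
an $f$, the $q$-adic slopes of $C$ form $\cN_\delta^\infty$. By Proposition
\ref{legendre}, the inequality of Lemma \ref{matrix} is then an equality for every
$t\notin(p-1)\bZ$, so the criterion in that lemma gives the finiteness.
\end{proof}

\begin{thm}\label{ordinary}
Let $\cN$ be the polygon of Theorem \textup{\ref{main}}. The Newton polygon of
$\chi$ lies on or above $\cN$, and it equals $\cN$ if $X$ is ordinary and $\chi$ is
generic.
\end{thm}

\begin{proof}
By Proposition \ref{legendre}, the bound in Theorem \ref{bound} equals $E_\cN(s)$
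whenever $t=es\notin(p-1)\bZ$. The two polygons are symmetric and have the same
length, so the first claim follows. For the second, by \S\ref{conv} and
\S\ref{local}, it suffices to fix such a $t$ and find coordinates for which the
reduced system has finitely many solutions.

At each $P\in B$ choose $(c_l)$ as in Lemma \ref{allt}, and use the coordinates
$c_{P,0,l}=\theta^lc_l$ with $\theta\in k^\times$. By \eqref{gamma}, this
multiplies $\gamma^P_{ij}$ by $\theta^{pi-j}$. For $j\ge1$ replace the unknown
$x_{P,j}$ by $\theta^jx_{P,j}$, and divide the equation $(P,i)$ by $\theta^{pi}$.
Keep $\ell(\omega)$ as the remaining unknowns. The resulting system depends
polynomially on $\theta$, so it suffices to treat $\theta=0$.

At $\theta=0$, the form $\omega$ lies in $H^0(X,\Omega^1(\Sigma))$, and hence so
does $\cC\omega$. Thus $\ell(\cC\omega)=0$ means that $\cC\omega=0$. Then $\omega$
has no residues, so it is regular, and it vanishes because $X$ is ordinary. The
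remaining equations are the systems $\Theta(\sL,\sL)$ at the points of $B$, and
each has finitely many solutions.
\end{proof}

If $X$ is not ordinary, this degeneration fails because of the exact regular forms.
For a large conductor, we can keep these forms as unknowns of the local system.

\begin{thm}\label{nonordinary}
Let $X$ be arbitrary, let $n=1$, and let $0<s<\frac12$. If
$d_P\ge6g\,p^{5+1/s}$ for some $P\in B$, then a generic $\chi$ satisfies
$E_\chi=E_\cN$ on $[s,1-s]$. In particular, $\chi$ and $\cN$ have the same slopes
in $(s,1-s)$, with the same multiplicities.
\end{thm}

\begin{proof}
By Theorem \ref{ordinary}, we may assume that $g\ge1$. By the symmetry of the
slopes and \S\ref{conv}, it suffices to fix a rational
$t\in[(p-1)s,\frac{p-1}2]$ and find coordinates for which the reduced system has
finitely many solutions. The degeneration in the preceding proof, applied at the
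points of $B\setminus\{P\}$, makes the system block triangular, and the blocks at
those points have finitely many solutions. So we may discard their equations and
unknowns and assume that $\omega$ has at most simple poles away from $P$.

The terms of $\eta_{-1}$ with $l>1/t$ show that $\eta_{-1}\ge p^{-1-1/t}$. Hence at
$P$ we have
\[
\#\sL\ \ge\ d_P\,\eta_{-1}-1\ \ge\ 5gp^4 .
\]
Let $N\ge\#\sL$ be the largest $j$ that is not high and has $W(j)=0$. For
$1\le i<g$, the $i$-th equation is $x_{pi}=0$, that is, $(\cC\omega)_{P,i}=0$. Let
$\mathcal V$ be the space of the permitted forms $\omega$ that satisfy these $g-1$
equations and $\ell(\cC\omega)=0$. Counting equations gives
$\dim\mathcal V\ge N-g+1$.

The forms in $\mathcal V$ with $\omega_{P,j}=0$ for all $j\ge pg$ satisfy
$\cC\omega=0$, so they make up the kernel of
\[
\cC\colon H^0\bigl(X,\Omega^1(pgP)\bigr)\to H^0\bigl(X,\Omega^1(gP)\bigr).
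\]
This map is surjective. Indeed, its dual is the Frobenius
$H^1(X,\mathcal O(-gP))\to H^1(X,\mathcal O(-pgP))$, whose kernel injects into
$H^0(X,\Omega^1(-pgP))=0$. The kernel of $\cC$ therefore has dimension $(p-1)g$.

Call the largest $j$ with $\omega_{P,j}\ne0$ the \emph{index} of $\omega$. The
indices of the nonzero forms in this kernel make up a set $J$ of $(p-1)g$ integers
in $[1-2g,\,pg)$. By the dimension count, $\mathcal V$ has a basis $(\omega^{(j)})$
labeled by $j\in J\cup[pg,N]$, where $\omega^{(j)}$ has index $j$ and leading
coefficient $1$.

Now use the coordinates $\theta^lc_l$ at $P$ and write
$\omega=\sum_j\theta^jx'_j\,\omega^{(j)}$. For middle $j>N$ write
$x_j=\theta^jx'_j$, and divide the $i$-th equation by $\theta^{pi}$. For $j\le N$,
the expression $\theta^{-j}\omega_{P,j}$ is polynomial in $\theta$. Its value at
$\theta=0$ is $x'_j$ if $j\in J\cup[pg,N]$, and is $0$ otherwise. Thus at
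$\theta=0$ the remaining equations become $\Theta(\sL',\sL'')$ with
\[
\sL'=\sL\cap[g,\infty)\qquad\text{and}\qquad
\sL''=J\cup\bigl(\sL\cap[pg,\infty)\bigr).
\]
Both sets have $\#\sL-g+1$ elements, so Lemma \ref{key}~(ii) applies and completes
the proof.
\end{proof}

\end{document}
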